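\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Letters}{\mathit{Letters}}
\newcommand{\NP}{\mathtt{NP}}
\newcommand{\rabin}{\mathfrak{rabin}}
\newcommand{\nextmove}{\mathtt{next}\text{-}\mathtt{move}}
\newcommand{\chrom}{\mathfrak{mem}_{\mathit{chrom}}}
\newcommand{\ind}{\mathfrak{mem}_{\mathit{ind}}}
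\newcommand{\chromfree}{\mathfrak{mem}_{\mathit{chrom}}^{\ee\text{-}\mathrm{free}}}
\newcommand{\indfree}{\mathfrak{mem}_{\mathit{ind}}^{\ee\text{-}\mathrm{free}}}

\title{Elementary Proofs for the Chromatic Memory of Muller Conditions and the Minimisation of Rabin Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares proved that the chromatic memory requirements of a Muller condition equal the size of a minimal deterministic transition-based Rabin automaton for it, and that minimising these automata is $\NP$-complete. In this paper, we give elementary and self-contained proofs of both theorems. For the first one, we turn a memory into a Rabin automaton by testing it on one explicit game and selecting one transition in each accepting cycle. This removes the diagonalisation over memories and the alternating cycle decomposition on which the original proof depends. For the second one, a single construction provides both the instances and the solutions in the reduction from graph colouring. We also bound the number of Rabin pairs that a minimal automaton needs, as required for membership in $\NP$.
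\end{abstract}

\section{Introduction}

\subparagraph*{Games and memory.}
In a game over a graph, two players, Eve and Adam, build an infinite path whose edges carry colours. Under a Muller condition, the winner is decided by the set of colours that occur infinitely often. To win, Eve may have to store information about the past in a finite state machine, her memory. Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97} determined how many states she needs if this machine can observe the edges. Kopczy\'nski~\cite{Kop08} asked what happens for \emph{chromatic} memories, which observe only the colours. The answer is due to Casares~\cite{Cas22}: the number of states needed is the size of a minimal deterministic transition-based Rabin automaton for the condition. It stays the same if one memory has to serve for all games, and if edges without a colour are forbidden (Theorem~\ref{thm:main}).

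The heart of this theorem is the passage from a memory to an automaton. In~\cite{Cas22} it has three stages:
\begin{itemize}
\item A diagonal argument of Kopczy\'nski, over an enumeration of all small memories, yields a memory that works in every game.
\item A game with two cycles shows that, in such a memory, two rejecting cycles with a common state have a rejecting union.
\item A theorem of Casares, Colcombet and Fijalkow~\cite{CCF21}, proved there through the alternating cycle decomposition, converts this closure property into a Rabin condition.
\end{itemize}
In this work, one lemma about one finite game replaces the three stages (Lemma~\ref{lem:key}). If a memory suffices for this game, then each of its accepting cycles has a transition that lies on no rejecting subcycle. To find it, we take a maximal rejecting subcycle and leave it by one step. The Rabin pairs are then immediate: take this transition infinitely often, and eventually stay in the cycle.

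The opposite passage, from an automaton to a memory, is the classical half-positionality of Rabin games. It is quoted in~\cite{Cas22}. We include a short proof of it, valid for infinite graphs, so that Theorem~\ref{thm:main} depends on no outside result.

\subparagraph*{Minimisation of transition-based automata.}
The other main theorem of~\cite{Cas22} is the $\NP$-completeness of the minimisation of Rabin automata (Theorem~\ref{thm:np}). Its proof associates a language to a graph and builds two automata for it. One is the instance of the reduction. The other comes from a colouring of the graph, and receives its Rabin condition from the theorem of~\cite{CCF21}, after a case analysis on pairs of cycles. We keep the language, but write down Rabin pairs that work for every colouring (Lemma~\ref{lem:colouring}). The instance is then the special case in which all vertices have different colours, and neither the case analysis nor~\cite{CCF21} is needed.

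For membership in $\NP$, the argument of~\cite{Cas22} guesses an automaton with few states and calls a known equivalence test. This requires a bound on the number of Rabin pairs of the guessed automaton, which that argument does not provide.\footnote{All comparisons refer to the arXiv version of~\cite{Cas22}.} Lemma~\ref{lem:inclusion} gives the test and the bound at the same time.

\subparagraph*{Related work.}
The closest work is~\cite{Cas22}, to which the three theorems below are due. From it we also take the languages associated to graphs, the extraction of a colouring from an automaton, and the gadget with two cycles. The idea of letting Adam choose among several games is Kopczy\'nski's~\cite{Kop08}. The link between Rabin conditions and unions of rejecting sets goes back to Zielonka~\cite{Zie98}. Maximal rejecting cycles appear in~\cite{CCF21,CCFL24} as nodes of the alternating cycle decomposition; see also~\cite{BKS10} on changing the acceptance condition of a fixed automaton. What we observe is that one such cycle per Rabin pair is enough, with no decomposition around it.

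We claim no novelty for Section~\ref{sec:upper}. It is the progress measure argument of Klarlund and Kozen~\cite{KK91,Kla94}, phrased with a well-order in the manner of Ohlmann~\cite{Ohl23}. Its step of finding an unreachable colour already occurs in Rabin's work, see~\cite{DV26}. The procedure in Lemma~\ref{lem:inclusion} is the emptiness test of Emerson and Lei~\cite{EL87}, and polynomial-time inclusion testing is known from~\cite{CDK93}. A bound similar to ours, for the number of colours of generalised B\"uchi automata, is proved in~\cite{CIKMP25}.

Later works have gone in other directions. General memory for Muller conditions corresponds to good-for-games Rabin automata~\cite{CCL22}. The chromatic memory of all $\omega$-regular objectives has been characterised by means of universal graphs~\cite{CO25}. Minimisation is now known to be $\NP$-hard for deterministic transition-based co-B\"uchi automata too, by a much more involved reduction~\cite{AE25}.

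\paragraph*{Organisation of this paper.}
Section~\ref{sec:automata} deals with automata and their minimisation. Section~\ref{sec:games} defines games and memories, and shows how a Rabin automaton serves as a memory. Section~\ref{sec:chromatic} proves the characterisation of chromatic memory and derives its consequences for complexity. Section~\ref{sec:minimisation} is not used in the proof of the characterisation.

\section{Minimising Rabin automata}\label{sec:automata}

In this section, we fix our vocabulary on automata (Section~\ref{sec:definitions}) and prove that the minimisation of Rabin automata is $\NP$-complete (Section~\ref{sec:minimisation}).

\subsection{Automata and their cycles}\label{sec:definitions}

\subsubsection*{Transition structures}
Alphabets are finite and non-empty. A \emph{transition structure} over $\Sigma$ consists of a finite set of states $Q$, an initial state $q_0$ and a function $\delta\colon Q\times\Sigma\to Q$. Its \emph{size} is $|Q|$. A \emph{transition} is a pair $(q,a)\in Q\times\Sigma$; it reads $a$ and leads from $q$ to $\delta(q,a)$. The \emph{run} over a word is the sequence of transitions taken when reading it from $q_0$.

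A \emph{cycle} is the set of transitions of a non-empty closed walk that is reachable from $q_0$. The walk may repeat states and transitions, so the union of two cycles that visit a common state is again a cycle. We write $\Letters(\ell)$ for the set of letters read by the transitions of a cycle $\ell$.

\subsubsection*{Acceptance conditions}
For an infinite sequence $w$, let $\Inf(w)$ be the set of elements that occur infinitely often in it. A \emph{Muller condition} over $\Sigma$ is a family $\F$ of subsets of $\Sigma$, and its language is $L_\F=\{w\in\Sigma^\omega : \Inf(w)\in\F\}$. When $\F$ is fixed, we call a cycle $\ell$ \emph{accepting} if $\Letters(\ell)\in\F$, and \emph{rejecting} otherwise.

A set $X$ \emph{satisfies} a \emph{Rabin pair} of sets $(E,F)$ if $X\cap E\neq\emptyset$ and $X\cap F=\emptyset$. An infinite sequence $w$ satisfies the pair if $\Inf(w)$ does. A \emph{Rabin automaton} $\A$ is a transition structure with a list of Rabin pairs of sets of transitions.\footnote{In~\cite{Cas22}, transitions output colours and the pairs consist of colours. Replacing each colour by the transitions that output it, or using the transitions as their own colours, translates between the two models in polynomial time and preserves the states.} It recognises the set $\Lang(\A)$ of words whose run satisfies some pair. Two automata are \emph{equivalent} if they recognise the same language, and $\rabin(L)$ is the least size of a Rabin automaton recognising $L$.

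\begin{remark}\label{rem:cycles}
The cycles are exactly the sets $\Inf(\varrho)$, where $\varrho$ is the run over some infinite word $w$, and then $\Letters(\Inf(\varrho))=\Inf(w)$. Hence a Rabin automaton recognises $L_\F$ if and only if the cycles that satisfy some pair are exactly the accepting ones.
\end{remark}

\subsection{The minimisation problem is NP-complete}\label{sec:minimisation}

We begin with membership in $\NP$.

\begin{lemma}\label{lem:inclusion}
Let $\A$ and $\B$ be Rabin automata over $\Sigma$ of sizes $n$ and $k$, and let $r$ be the number of pairs of $\A$. The inclusion $\Lang(\A)\subseteq\Lang(\B)$ can be tested in polynomial time. If it holds, then it still holds when $\B$ keeps only a suitable set of at most $rnk|\Sigma|$ of its pairs.
\end{lemma}

\begin{proof}
Form the product of the two transition structures, and lift the pairs of both automata to its transitions. The inclusion means that every cycle of the product satisfying a pair of $\A$ satisfies a pair of $\B$.

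Fix a pair $(E,F)$ of $\A$, and let $H$ be the set of reachable transitions outside $F$. While $H$ contains a cycle that meets $E$, take a maximal such cycle $\ell$, by computing strongly connected components. If $\ell$ satisfies no pair of $\B$, the inclusion fails. Otherwise, mark a pair $(E',F')$ of $\B$ that it satisfies, and delete from $H$ one transition $e\in\ell\cap E'$.

By maximality, every cycle through $e$ that was contained in $H$ is contained in $\ell$, so it satisfies $(E',F')$. Thus every cycle lost in a deletion satisfies a marked pair. Unless it reports a failure, the procedure stops after at most $nk|\Sigma|$ deletions, having lost all the cycles that satisfy $(E,F)$. We run it for each pair of $\A$ and keep the marked pairs.
\end{proof}

\begin{corollary}\label{cor:inNP}
Given a Rabin automaton $\A$ and $k\geq1$, deciding whether $\rabin(\Lang(\A))\leq k$ is in $\NP$.
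\end{corollary}

\begin{proof}
Let $\A$ have size $n$ and $r$ pairs. If $k\geq n$, the answer is yes. Otherwise, guess an automaton with at most $k$ states and at most $rnk|\Sigma|$ pairs, and test both inclusions. By Lemma~\ref{lem:inclusion}, the restriction on the pairs is harmless, since discarding pairs never enlarges a language.
\end{proof}

We turn to hardness. Let $G$ be a simple undirected graph with a non-empty set of vertices $V$. A \emph{$k$-colouring} of $G$ is a map from $V$ to a set of size $k$ that gives different values to adjacent vertices. Deciding whether one exists, given $G$ and $k$, is $\NP$-complete~\cite{Kar72}. Let $\F_G$ be the Muller condition over $V$ whose members are the edges of $G$, seen as sets of two vertices, and let $L_G$ be its language.

\begin{lemma}\label{lem:colouring}
A $k$-colouring of $G$ can be turned in polynomial time into a Rabin automaton of size $k$ recognising $L_G$. Conversely, if such an automaton exists, then $G$ has a $k$-colouring.
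\end{lemma}

\begin{proof}
Let $c\colon V\to Q$ be a colouring. The automaton has set of states $Q$, any initial state, and $\delta(q,v)=c(v)$. For each ordered pair $(u,v)$ of adjacent vertices it has the Rabin pair
\[
\bigl(\ \{(c(u),v)\},\ \ Q\times(V\setminus\{u,v\})\ \bigr).
\]
A cycle with letters $\{u,v\}$ reads $v$ just after $u$ at some point, so it satisfies this pair. A cycle that satisfies this pair reads $v$ and no letter outside $\{u,v\}$. It also enters the state $c(u)\neq c(v)$, so it reads $u$. By Remark~\ref{rem:cycles}, the automaton recognises $L_G$.

Conversely, take a Rabin automaton for $L_G$. For each $v\in V$, the run over $v^\omega$ gives a cycle $\ell_v$ that reads only $v$; let $c(v)$ be a state on it. Suppose that $u$ and $v$ are adjacent and $c(u)=c(v)$. Then $\ell_u\cup\ell_v$ is an accepting cycle, so it satisfies some pair $(E,F)$. One of $\ell_u$ and $\ell_v$ meets $E$, and hence satisfies this pair. This is impossible, as both are rejecting. So $c$ is a colouring.
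\end{proof}

\begin{theorem}[\cite{Cas22}]\label{thm:np}
The following problem is $\NP$-complete: given a Rabin automaton $\A$ and $k\geq1$, does $\A$ have an equivalent Rabin automaton of size at most $k$?
\end{theorem}

\begin{proof}
Membership is Corollary~\ref{cor:inNP}. Given $G$ and $k$, apply Lemma~\ref{lem:colouring} to the identity colouring $V\to V$ to obtain an automaton $\A$ for $L_G$. By the same lemma, $(\A,k)$ is a positive instance if and only if $G$ has a $k$-colouring.
\end{proof}

\section{Games and their memories}\label{sec:games}

In this section, we define games and chromatic memories, and we prove that every Rabin automaton for a Muller condition is a memory for it. From now on, $\F$ is a Muller condition over an alphabet of colours $\Gamma$.

\subsection{Muller games}

An \emph{$\F$-game} is a directed graph, finite or infinite, with an initial vertex $v_0$ and a partition of the vertices between Eve and Adam. Every vertex has an outgoing edge. Every edge is labelled by a colour of $\Gamma$ or by the empty word $\ee$, and no infinite path is labelled only by $\ee$. The game is \emph{$\ee$-free} if the label $\ee$ is not used.

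A \emph{play} is an infinite path from $v_0$. Eve wins it if its \emph{output}, the concatenation of its labels, lies in $L_\F$. A \emph{strategy} for Eve maps each finite path from $v_0$ that ends in one of her vertices to an edge leaving that vertex. A path \emph{adheres} to the strategy if it follows all these choices. The strategy is \emph{winning} if Eve wins every play that adheres to it, and Eve \emph{wins the game} if she has such a strategy.

\subsection{Chromatic memories}

A \emph{chromatic memory} is a transition structure $\M$ over $\Gamma$. During a play it reads the output, so $\ee$-edges leave its state unchanged. A function $\nextmove$, assigning an edge leaving $v$ to each vertex $v$ of Eve and each state $m$ of $\M$, defines a strategy: at $v$, with the memory in state $m$, play $\nextmove(v,m)$. We say that $\M$ \emph{suffices} for a game if some strategy of this form is winning. It is \emph{arena-independent} if it suffices for all the $\F$-games that Eve wins.

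We write $\chrom(\F)$ for the least $k\geq1$ such that, for each $\F$-game won by Eve, some chromatic memory of size at most $k$ suffices. We write $\ind(\F)$ for the least size of an arena-independent memory. Restricting both definitions to $\ee$-free games gives $\chromfree(\F)$ and $\indfree(\F)$.

\begin{remark}\label{rem:order}
By definition, both $\chrom(\F)$ and $\indfree(\F)$ are at least $\chromfree(\F)$ and at most $\ind(\F)$.
\end{remark}

\subsection{Rabin automata as memories}\label{sec:upper}

In a graph with ordered vertices, a \emph{path with jumps} is an infinite sequence of edges $x_0\to y_0$, $x_1\to y_1,\dots$ such that $x_{i+1}\leq y_i$ for all $i$.

\begin{lemma}[after~\cite{KK91,Kla94}]\label{lem:order}
Let $H$ be a possibly infinite graph whose edges are labelled from a finite set, and fix a list of Rabin pairs over this set. If the labels of every infinite path satisfy some pair, then the vertices can be well-ordered so that the same holds for every path with jumps.
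\end{lemma}

\begin{proof}
We use induction on the size of the set $C$ of labels that occur in $H$. If $C$ is empty, any well-order works.

Suppose that $C$ satisfies a pair $(E,F)$. Choose $c\in C\cap E$, delete the edges labelled $c$, and order the resulting graph by induction. A path with jumps in $H$ either sees $c$ infinitely often, and satisfies $(E,F)$, or has a tail in the smaller graph.

Suppose that $C$ satisfies no pair. Then every non-empty subgraph has a vertex from which some label of $C$ is unreachable in that subgraph; otherwise we could build a path that sees all of $C$ infinitely often. Let $X_0$ be the set of vertices reachable from such a vertex of $H$. Remove $X_0$, define $X_1$ in the same way in the remaining graph, and continue transfinitely until no vertex is left. The subgraph induced by each $X_\alpha$ misses a label, so we can order it by induction. Place $X_\alpha$ below $X_\beta$ whenever $\alpha<\beta$. Neither an edge nor a jump increases the index $\alpha$, so every path with jumps has a tail inside a single $X_\alpha$, where the induction hypothesis applies.
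\end{proof}

\begin{proposition}\label{prop:upper}
If a Rabin automaton $\A$ recognises $L_\F$, then its transition structure is an arena-independent memory for $\F$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a winning strategy in an $\F$-game. Let $H$ be the tree of the finite paths $h$ from $v_0$ that adhere to $\sigma$. The \emph{type} of $h$ is the pair $(v,q)$ formed by its last vertex and the state of $\A$ after reading its output. Label an edge $h\to he$ of $H$ by the transition that $\A$ takes on $e$, or by $\ee$ if $e$ has no colour; the label $\ee$ belongs to no set of any pair. As $\sigma$ is winning, Lemma~\ref{lem:order} gives a well-order on $H$. For each type $(v,q)$ that occurs, let $h_{v,q}$ be the least path of this type, and put $\nextmove(v,q)=\sigma(h_{v,q})$ if $v$ belongs to Eve. The other values of $\nextmove$ are arbitrary.

Consider a play $e_0e_1\dots$ that adheres to this new strategy, and let $(v_i,q_i)$ be the vertex and the state after $i$ steps. The empty path has type $(v_0,q_0)$. If $h_i=h_{v_i,q_i}$ is defined, then $h_ie_i$ adheres to $\sigma$ and has type $(v_{i+1},q_{i+1})$, so $h_{i+1}$ is defined and $h_{i+1}\leq h_ie_i$. The edges $h_i\to h_ie_i$ therefore form a path with jumps. Its labels other than $\ee$ spell the run of $\A$ over the output of the play. This run satisfies some pair, so Eve wins the play.
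\end{proof}

\section{Chromatic memory for Muller conditions}\label{sec:chromatic}

In this section, we prove the characterisation of chromatic memory (Section~\ref{sec:characterisation}) and combine it with Theorem~\ref{thm:np} (Section~\ref{sec:complexity}).

\subsection{From a memory to a Rabin automaton}\label{sec:characterisation}

We assume that $\F$ contains a non-empty set. If it does not, Eve wins no game and all the quantities of Theorem~\ref{thm:main} are equal to $1$.

\begin{definition}
Let $k\geq1$ and $N=2k^2|\Gamma|$. In the game $\G_k$, Adam first chooses three non-empty words $u,x,y\in\Gamma^*$ of length at most $N$ such that the set of letters of $xy$ belongs to $\F$. The play then follows a path labelled $u$ to a vertex $v_{u,x,y}$ of Eve. There she chooses between two closed paths, labelled $xx$ and $yy$, and she chooses again at every return. All these paths have their own inner vertices.
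\end{definition}

The words $x$ and $y$ are doubled only to avoid parallel edges. The game $\G_k$ is finite and $\ee$-free, and Eve wins it by alternating between her two options.

\begin{lemma}\label{lem:key}
Let $\M$ be a chromatic memory of size at most $k$ that suffices for $\G_k$. Then every accepting cycle $\ell$ of $\M$ has a transition $e_\ell$ that belongs to no rejecting cycle contained in $\ell$.
\end{lemma}

\begin{proof}
If $\ell$ contains no rejecting cycle, any of its transitions will do. Otherwise, let $\ell_1\subsetneq\ell$ be maximal among the rejecting cycles contained in $\ell$. Walk through $\ell$ from a state of $\ell_1$, and let $e_\ell$ be the first transition met outside $\ell_1$. Its source $m$ lies on $\ell_1$.

Suppose that $e_\ell$ belongs to a rejecting cycle $\ell_2\subseteq\ell$. Both $\ell_1$ and $\ell_2$ visit $m$, so $\ell_1\cup\ell_2$ is a cycle, and it is accepting by the maximality of $\ell_1$. Let $x$ and $y$ be read along closed walks from $m$ that use exactly the transitions of $\ell_1$ and of $\ell_2$, respectively. They can be taken of length at most $N$: each of the at most $k|\Gamma|$ transitions of $\ell_i$ lies on a closed walk from $m$ in $\ell_i$ of length less than $2k$, and we concatenate these walks. Let $u$ be a shortest word leading from the initial state to $m$, or $u=x$ if $m$ is initial.

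Adam can choose $(u,x,y)$. The memory is then in state $m$ at every visit to $v_{u,x,y}$, so a strategy based on $\M$ always makes the same choice there. The output is $ux^\omega$ or $uy^\omega$. Eve loses in both cases, since $\ell_1$ and $\ell_2$ are rejecting. This contradicts the assumption on $\M$.
\end{proof}

\begin{theorem}[\cite{Cas22}]\label{thm:main}
Every Muller condition $\F$ satisfies
\[
\rabin(L_\F)=\ind(\F)=\indfree(\F)=\chrom(\F)=\chromfree(\F).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives $\ind(\F)\leq\rabin(L_\F)$. By Remark~\ref{rem:order}, it remains to show that $\chromfree(\F)\leq k$ implies $\rabin(L_\F)\leq k$.

If $\chromfree(\F)\leq k$, some memory $\M$ of size at most $k$ suffices for $\G_k$. Let $T$ be its set of transitions. For each accepting cycle $\ell$, give $\M$ the Rabin pair
\[
(\{e_\ell\},\ T\setminus\ell),
\]
with $e_\ell$ as in Lemma~\ref{lem:key}. Every accepting cycle satisfies its own pair. A cycle that satisfies the pair of $\ell$ contains $e_\ell$ and is contained in $\ell$, so it is accepting. By Remark~\ref{rem:cycles}, this automaton recognises $L_\F$.
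\end{proof}

\begin{remark}
The lower bound uses only the finite game $\G_k$, and the upper bound holds for all games. The theorem is therefore valid whether or not games are required to be finite. The proof also identifies the memories themselves: a transition structure of size at most $k$ suffices for $\G_k$ if and only if it is arena-independent, if and only if it can be given Rabin pairs that make it recognise $L_\F$.
\end{remark}

\subsection{The complexity of computing the chromatic memory}\label{sec:complexity}

Besides Rabin automata, we consider two ways of presenting $\F$. A \emph{parity automaton} is a transition structure with a natural number, or priority, on each transition. It accepts if the largest priority seen infinitely often is even. This is a Rabin condition with one pair for each even priority $p$ in use: see $p$ infinitely often and larger priorities finitely often.

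The \emph{Zielonka tree} of $\F$~\cite{Zie98} has a root labelled $\Gamma$. The children of a node labelled $C$ are labelled by the maximal non-empty sets $D\subseteq C$ such that exactly one of $C$ and $D$ is in $\F$. Each node records whether its label is in $\F$. To change between input formats, and only for this, we quote the following result: a parity automaton recognising $L_\F$ can be computed in polynomial time from the Zielonka tree of $\F$~\cite{CCF21}.

\begin{theorem}[\cite{Cas22}]\label{thm:complexity}
Given $k\geq1$ and a Muller condition $\F$, deciding whether $\chrom(\F)\leq k$ is $\NP$-complete for each of the following presentations of $\F$:\footnote{The statement in~\cite{Cas22} is printed with ``$\geq k$''; the argument given there is for ``$\leq k$''.}
\begin{enumerate}
\item[a)] its Zielonka tree;
\item[b)] a parity automaton recognising $L_\F$;
\item[c)] a Rabin automaton recognising $L_\F$.
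\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the question is whether $\rabin(L_\F)\leq k$. Each presentation can be converted into the next in polynomial time, and the problem for c) is in $\NP$ by Corollary~\ref{cor:inNP}. So it is enough to prove hardness for a). If $G$ has at least three vertices, the Zielonka tree of $\F_G$ has root $V$, one child $\{u,v\}$ for each edge, and the two leaves $\{u\}$ and $\{v\}$ below this child. It can be built in polynomial time, and Lemma~\ref{lem:colouring} completes the reduction from graph colouring.
\end{proof}

\section{Conclusions and open questions}

We have proved Theorem~\ref{thm:main} from the definitions, and Theorem~\ref{thm:np} from the hardness of graph colouring alone. The same elementary step, taking a maximal cycle, is used twice. It produces the Rabin pairs of a memory, and it bounds the number of pairs needed by a minimal automaton.

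The game $\G_k$ is explicit but large, as Adam chooses among exponentially many triples of words. We do not know whether a game of size polynomial in $k$ and in the size of the Zielonka tree can always play its role in Lemma~\ref{lem:key}.

\begin{thebibliography}{CIKMP25}

\bibitem[AE25]{AE25}
B.~Abu Radi and R.~Ehlers.
Characterizing the polynomial-time minimizable $\omega$-automata.
arXiv:2504.20553, 2025.

\bibitem[BKS10]{BKS10}
U.~Boker, O.~Kupferman and A.~Steinitz.
Parityizing Rabin and Streett.
In \emph{FSTTCS}, 2010.

\bibitem[Cas22]{Cas22}
A.~Casares.
On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions.
In \emph{CSL}, 2022. arXiv:2105.12009.

\bibitem[CCF21]{CCF21}
A.~Casares, T.~Colcombet and N.~Fijalkow.
Optimal transformations of games and automata using Muller conditions.
In \emph{ICALP}, 2021. See also arXiv:2011.13041.

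\bibitem[CCFL24]{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow and K.~Lehtinen.
From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism.
\emph{TheoretiCS}, 3, 2024. arXiv:2305.04323.

\bibitem[CCL22]{CCL22}
A.~Casares, T.~Colcombet and K.~Lehtinen.
On the size of good-for-games Rabin automata and its link with the memory in Muller games.
In \emph{ICALP}, 2022. arXiv:2204.11333.

\bibitem[CDK93]{CDK93}
E.~M. Clarke, I.~A. Draghicescu and R.~P. Kurshan.
A unified approach for showing language inclusion and equivalence between various types of $\omega$-automata.
\emph{Information Processing Letters}, 46, 1993.

\bibitem[CIKMP25]{CIKMP25}
A.~Casares, O.~Idir, D.~Kuperberg, C.~Mascle and K.~Prakash.
On the minimisation of deterministic and history-deterministic generalised (co)B\"uchi automata.
In \emph{CSL}, 2025. arXiv:2407.18090.

\bibitem[CO25]{CO25}
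A.~Casares and P.~Ohlmann.
The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives.
arXiv:2502.05840, 2025.

\bibitem[DJW97]{DJW97}
S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz.
How much memory is needed to win infinite games?
In \emph{LICS}, 1997.

\bibitem[DV26]{DV26}
A.~Di Stasio and M.~Y. Vardi.
Rabin games revisited.
arXiv:2610.15495, 2026.

\bibitem[EL87]{EL87}
E.~A. Emerson and C.-L. Lei.
Modalities for model checking: branching time logic strikes back.
\emph{Science of Computer Programming}, 8, 1987.

\bibitem[Kar72]{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, 1972.

\bibitem[KK91]{KK91}
N.~Klarlund and D.~Kozen.
Rabin measures and their applications to fairness and automata theory.
In \emph{LICS}, 1991.

\bibitem[Kla94]{Kla94}
N.~Klarlund.
Progress measures, immediate determinacy, and a subset construction for tree automata.
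\emph{Annals of Pure and Applied Logic}, 69, 1994.

\bibitem[Kop08]{Kop08}
E.~Kopczy\'nski.
\emph{Half-positional determinacy of infinite games}.
PhD thesis, University of Warsaw, 2008.

\bibitem[Ohl23]{Ohl23}
P.~Ohlmann.
Characterizing positionality in games of infinite duration over infinite graphs.
\emph{TheoretiCS}, 2, 2023.

\bibitem[Zie98]{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science}, 200, 1998.

\end{thebibliography}

\end{document}
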